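\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{\textbf{The defocusing Calogero--Moser derivative NLS equation on a nonzero background: a short proof of global well-posedness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The defocusing Calogero--Moser derivative nonlinear Schr\"odinger equation
\[
i\partial_tu+\partial_x^2u-2u\,\Pi D(|u|^2)=0
\]
is globally well-posed in $E=\{u\in L^\infty(\R):u',\,u'',\,|u|^2-1\in L^2(\R)\}$, with bounds uniform in time. We give a short proof of this theorem of X.~Chen. We take as unknown the operator that intertwines the Lax operators at times $0$ and $t$. It solves an ordinary differential equation with cubic right-hand side in a Banach space, and well-posedness follows from the Cauchy--Lipschitz theorem. The construction also gives Chen's explicit formula for chiral solutions.
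\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem for
\begin{equation}\label{eq}
i\partial_tu+\partial_x^2u-2u\,\Pi D(|u|^2)=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $D=-i\partial_x$ and $\Pi$ is the Fourier multiplier with symbol $\mathbf 1_{\xi>0}$. For $1\le p\le\infty$, the Hardy space $L^p_+$ consists of the $L^p$ functions with Fourier support in $[0,\infty)$. Such functions are called chiral.

Equation \eqref{eq} goes back to Pelinovsky \cite{Pel}, and its focusing counterpart to Abanov, Bettelheim and Wiegmann \cite{ABW}. G\'erard and Lenzmann \cite{GL} developed the Lax pair and the Cauchy theory of the focusing equation in Hardy--Sobolev spaces. Killip, Laurens and Vi\c{s}an \cite{KLV} proved global well-posedness of \eqref{eq} in $L^2_+$, using an explicit formula of the type found by G\'erard \cite{Ger} for the Benjamin--Ono equation. For decaying data that need not be chiral, see \cite{CFL,Had}.

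The dark solitons of \eqref{eq} do not decay. Following Zhidkov \cite{Zhi} and Chen \cite{Chen}, we therefore set
\begin{gather*}
X^2=\{u\in L^\infty(\R):u'\in H^1(\R)\},\qquad
\|u\|_{X^2}=\|u\|_{L^\infty}+\|u'\|_{L^2}+\|u''\|_{L^2},\\
E=\{u\in X^2:|u|^2-1\in L^2(\R)\},\qquad
d_E(u,v)=\|u-v\|_{X^2}+\big\||u|^2-|v|^2\big\|_{L^2},
\end{gather*}
and $E_+=E\cap L^\infty_+$. Solutions in $C(J;E)$, with $J$ an interval, are understood in the sense of distributions.

\subsection{Main results}

Our main purpose is a simple proof of the following result, which is \cite[Theorem 1.1]{Chen}.

\begin{theorem}\label{main}
For each $u_0\in E$, equation \eqref{eq} has exactly one solution $u\in C(\R;E)$ with $u(0)=u_0$. It satisfies
\[
\sup_{t\in\R}\Big(\|u(t)\|_{X^2}+\big\||u(t)|^2-1\big\|_{L^2}\Big)<\infty .
\]
For each $T>0$, the map $u_0\mapsto u$ is continuous from $E$ to $C([-T,T];E)$.
\end{theorem}

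The argument in \cite{Chen} combines Kato's iteration, energy estimates and the Bona--Smith method. The conservation laws are obtained there by cutting off at infinity and approximating by smoother solutions. Another proof is contained in the work of Akahori, Badreddine, Ibrahim and Kishimoto \cite{ABIK}, which uses modified energies and frequency envelopes. That work also covers finite depth and non-integrable equations, which we do not treat. Both proofs have to deal with the derivative in the nonlinearity.

In our proof this derivative is absorbed by a linear group fixed by the data. Let $L_0=D+u_0\Pi\bar u_0$ be the initial Lax operator. Put $a(t)=e^{-itL_0^2}u_0$ and $b(t)=L_0a(t)$, with the meaning given in Section \ref{prelim}. We show that \eqref{eq} is equivalent to
\begin{equation}\label{idea}
u=Ua,\qquad U'=B(Ua,Ub)\,U,\qquad U(0)=\Id,
\end{equation}
where
\[
B(u,w)=i\,(w\Pi\bar u+u\Pi\bar w+u\Pi\bar u).
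\]
Since $B$ contains no derivative, \eqref{idea} is an ordinary differential equation. The equivalence follows from one algebraic identity and Gr\"onwall's lemma, and the conservation laws follow from the unitarity of $U$. No regularization, compactness argument or extra smoothness is needed. The only outside tools are the embedding $H^1\subset L^\infty$, the spectral theorem and the basic theory of differential equations in Banach spaces.

The Lax pair and the propagator $U$ of an already constructed solution are used in \cite{GL,Ger,Chen}, and our two conserved quantities are essentially those of \cite{Chen}. What appears to be new is to solve for $U$ first and to construct $u$ from it. This is in the spirit of the treatment of the Euler equations by Ebin and Marsden \cite{EM}. Regarding $u$ and a modified derivative $w$ as independent unknowns recalls Hayashi and Ozawa \cite{HO}.

The same construction yields the second theorem of \cite{Chen}. The notation in the statement is recalled in Section \ref{chiral}.

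\begin{theorem}\label{formula}
If $u_0\in E_+$, then $u(t)\in E_+$ for all $t\in\R$. Write $W=e^{it\partial_x^2}$ and $K_0=T_{u_0}T_{\bar u_0}$. For $\operatorname{Im}z>0$,
\begin{align*}
u(t,z)&=(Wu_0)(z)-\frac{t}{i\pi}\,I_+\Big[(G+2tL_{u_0}-z)^{-1}K_0W^{-1}q_z(Wu_0)\Big]\\
&=(Wu_0)(z)-2t\Big[\big(\Id+2tWK_0W^{-1}(G-z)^{-1}\big)^{-1}WK_0W^{-1}q_z(Wu_0)\Big](z).
\end{align*}
\end{theorem}

\section{Preliminaries}\label{prelim}

We write $\langle f,g\rangle=\int f\bar g$, and $\|f\|$ for the $L^2$ norm of a function. The space of bounded operators from $X$ to $Y$ is $\cL(X,Y)$.

\subsection{Adjoining the initial datum to the Sobolev spaces}

Fix $u_0\in E$. Then $\rho_0=|u_0|^2-1\in H^1$ and $u_0\notin L^2$. For $k=0,1,2$, let
\[
Y^k=\C u_0\oplus H^k,\qquad \|cu_0+g\|_{Y^k}=|c|+\|g\|_{H^k},\qquad \kappa(cu_0+g)=c .
\]
The map $g\mapsto u_0+g$ is continuous from $H^2$ to $E$. We extend $\Pi$ to $\C+L^2$ by the convention $\Pi1=0$, and define
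\[
P(f,g)h=f\,\Pi(\bar gh).
\]

\begin{lemma}\label{rules}
\emph{(i)} The map $(f,g,h)\mapsto P(f,g)h$ is bounded from $Y^1\times Y^1\times Y^1$ to $H^1$. It is bounded into $L^2$ if any one of the three factors is replaced by $Y^0$. When $Y^k$ is identified with $\C\times H^k$, these maps depend continuously, in norm, on $u_0\in E$.

\emph{(ii)} For $f,g,h,k\in Y^1$, we have on $Y^1$
\begin{align}
[D,P(f,g)]&=P(Df,g)-P(f,Dg),\label{leibniz}\\
P(f,g)P(h,k)&=P\big(P(f,g)h,k\big)+P\big(f,P(k,h)g\big)+\overline{\kappa(g)}\kappa(h)P(f,k).\label{product}
\end{align}
\end{lemma}

\begin{proof}
If $f_j=c_ju_0+g_j$, then
\[
P(f_1,f_2)f_3=(c_1u_0+g_1)\,\Pi\big(\bar c_2c_3\rho_0+\bar c_2\bar u_0g_3+c_3u_0\bar g_2+\bar g_2g_3\big).
\]
The space $H^1$ is an algebra contained in $L^\infty$. Multiplication by $u_0$ has norm at most $C\|u_0\|_{X^2}$ on $L^2$ and on $H^1$, and $u_0\mapsto\rho_0$ is continuous from $E$ to $H^1$. This gives (i).

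Identity \eqref{leibniz} is the Leibniz rule. For \eqref{product}, split $m=\bar gh$ as $c+m_++m_-$, where $c=\overline{\kappa(g)}\kappa(h)$, $m_+=\Pi m$ and $m_-=\overline{\Pi\bar m}$. For $\phi\in\C+L^2$, the product $m_+\Pi\phi$ has only positive frequencies and $m_-(\phi-\Pi\phi)$ has only negative ones. This gives the classical identity
\[
\Pi(m\,\Pi\phi)=m_+\Pi\phi+\Pi(m_-\phi)+c\,\Pi\phi .
\]
Take $\phi=\bar k\psi$ with $\psi\in Y^1$, and multiply by $f$.
\end{proof}

\subsection{The Lax pair}

Let $Q(f,g)=P(f,g)+P(g,f)$. This expression is symmetric and real bilinear, and
\[
Q(if,g)=iP(f,g)-iP(g,f)=-Q(ig,f).
\]
For $u,w\in Y^1$, define
\[
K=P(u,u),\qquad L=L_u=D+K,\qquad B=B(u,w)=iQ(w,u)+iK .
\]
By Lemma \ref{rules}, $K$ and $B$ belong to $\cL(Y^k,H^k)$ for $k=0,1$. On $L^2$, the operator $K$ is self-adjoint with norm at most $\|u\|_{L^\infty}^2$, and $B$ is skew-adjoint. Since $Df=Lf-Kf$,
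\begin{equation}\label{elliptic}
u,f\in C(J;Y^1)\ \text{ and }\ L_uf\in C(J;H^1)\quad\Longrightarrow\quad f\in C(J;Y^2).
\end{equation}
For $u,f\in X^2$, we also set
\[
A_uf=D^2f+2u\,\Pi D(\bar uf),
\]
so that \eqref{eq} reads $\partial_tu=-iA_uu$.

When $w=Lu$, the operators $L$ and $B$ form the Lax pair of \cite{GL,Chen}. We need the Lax identity without this constraint.

\begin{lemma}\label{lax}
For all $u\in u_0+H^1$ and $w\in H^1$,
\begin{equation}\label{key}
[B,L]=Q(Bu-iLw,\,u)+Q\big(i(w-Lu),\,u+w\big)\quad\text{on }Y^1 .
\end{equation}
If $u\in u_0+H^2$ and $w=Lu$, then
\begin{equation}\label{square}
B-iL^2=-iA_u\quad\text{on }Y^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $S=Q(w,u)$, so that $B=i(S+K)$. Since $\kappa(u)=1$ and $\kappa(w)=0$, the rule \eqref{product} gives
\begin{align*}
SK&=P(Su,u)+P(w,Ku)+P(u,Kw)+P(w,u),\\
KS&=P(u,Su)+P(Ku,w)+P(Kw,u)+P(u,w).
\end{align*}
From these formulas and from \eqref{leibniz},
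\begin{align*}
[B,K]&=Q\big(i(Su-Kw+w),u\big)-Q(iKu,w),\\
[B,D]&=-Q\big(i(Dw+Du),u\big)-Q(iDu,w).
\end{align*}
Add the two lines and substitute $Du=Lu-Ku$. The result is
\[
[B,L]=Q(Bu-iLw,u)+Q\big(i(w-Lu),u\big)-Q(iLu,w).
\]
This is \eqref{key}, because $Q(iw,w)=0$.

For \eqref{square}, the Leibniz rule and \eqref{product} give
\[
D^2+DK+KD=A_u+Q(Du,u),\qquad K^2=Q(Ku,u)+K .
\]
Their sum is $L^2=A_u+Q(Lu,u)+K=A_u-iB$.
\end{proof}

\subsection{Action of the group generated by the initial Lax operator}

The operator $L_0=L_{u_0}$ is a bounded symmetric perturbation of $D$, so it is self-adjoint on $L^2$ with domain $H^1$. By \eqref{elliptic}, its square has domain $H^2$. Define
\begin{gather*}
w_0=L_0u_0=Du_0+u_0\Pi\rho_0\in H^1,\\
b(t)=e^{-itL_0^2}w_0,\qquad a(t)=u_0-i\int_0^tL_0b(s)\,ds .
\end{gather*}

\begin{lemma}\label{linear}
\emph{(i)} We have $b\in C(\R;H^1)$, $a\in C(\R;Y^2)\cap C^1(\R;Y^0)$ and $L_0a=b$. On any interval containing $0$, the function $a$ is the only solution in this class of
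\[
a'=-iL_0^2a,\qquad a(0)=u_0 .
\]

\emph{(ii)} The functions $a-u_0$ and $b$ depend continuously on $u_0\in E$, as elements of $C([-T,T];H^1)$.
\end{lemma}

\begin{proof}
(i) By the spectral theorem, $b$ and $a-u_0$ are continuous with values in $\Dom L_0=H^1$, and $L_0(a-u_0)=b-w_0$. Hence $L_0a=b$ and $a'=-iL_0^2a$, and \eqref{elliptic} gives $a\in C(\R;Y^2)$. The difference of two solutions lies in $H^2$ and has constant $L^2$ norm, so it vanishes.

(ii) Let $u_0^n\to u_0$ in $E$, and let $L_n,w_0^n,a_n,b_n$ be the corresponding objects. By Lemma \ref{rules}(i), $w_0^n\to w_0$ in $H^1$, and $L_n-L_0\to0$ in both $\cL(L^2)$ and $\cL(H^1)$. Therefore $L_n^2-L_0^2\to0$ in $\cL(H^1,L^2)$. For $f\in H^2$, Duhamel's formula gives
\[
\|e^{-itL_n^2}f-e^{-itL_0^2}f\|\le |t|\,\|L_n^2-L_0^2\|_{\cL(H^1,L^2)}\,\sup_s\|e^{-isL_0^2}f\|_{H^1},
\]
and the supremum is finite. By density and unitarity, $e^{-itL_n^2}f_n\to e^{-itL_0^2}f$ in $C([-T,T];L^2)$ whenever $f_n\to f$ in $L^2$.

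Taking $f_n=w_0^n$ and $f_n=L_nw_0^n$, we find that $b_n$ and $L_nb_n$ converge in this space to $b$ and $L_0b$. Then $a_n-u_0^n$ and $L_n(a_n-u_0^n)=b_n-w_0^n$ converge in it to $a-u_0$ and $L_0(a-u_0)$. Since $L_n-D$ converges in $\cL(L^2)$, the claim follows.
\end{proof}

\section{Well-posedness and conservation laws}

\subsection{Local existence and uniqueness}

Consider, in the Banach space $\cL(Y^1)$, the equation
\begin{equation}\label{ode}
U'=B\big(Ua(t),Ub(t)\big)\,U,\qquad U(0)=\Id .
\end{equation}
Its right-hand side is a real polynomial of degree three in $U$, with coefficients continuous in $t\in\R$. In particular, it is bounded and Lipschitz in $U$ on bounded subsets of $\R\times\cL(Y^1)$. By the Cauchy--Lipschitz theorem, \eqref{ode} has a unique maximal solution, and this solution is unbounded near any finite endpoint of its interval of existence.

\begin{proposition}\label{equiv}
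Let $J$ be an interval containing $0$. A function $u$ is a solution of \eqref{eq} in $C(J;E)$ with $u(0)=u_0$ if and only if $u=Ua$, where $U$ solves \eqref{ode} on $J$. In this case $U(t)$ extends to a unitary operator on $L^2$, and
\begin{equation}\label{intertwine}
L_uu=Ub,\qquad L_uU=UL_0\quad\text{on }Y^1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the defect in the intertwining relation.} Take any pair
\[
u\in C(J;u_0+H^1),\qquad w\in C(J;H^1),\qquad u(0)=u_0 .
\]
Then $B=B(u,w)$ is norm continuous in $\cL(Y^k,H^k)$ for $k=0,1$. The linear equation $U'=BU$, $U(0)=\Id$, thus has a unique solution in $C^1(J;\cL(Y^0))$, which restricts to the solution in $C^1(J;\cL(Y^1))$. We call it the propagator of $(u,w)$. It is invertible on both spaces and preserves $\kappa$. It is unitary on $L^2$ because $B$ is skew-adjoint there.

Assume in addition that $u\in C^1(J;Y^0)$. By Lemma \ref{rules}(i), $L=L_u$ belongs to $C^1(J;\cL(Y^1,L^2))$, with $L'=Q(\partial_tu,u)$. Set
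\[
Z=LU-UL_0\in C^1\big(J;\cL(Y^1,L^2)\big).
\]
Then $Z(0)=0$ and $Z'=BZ+(L'-[B,L])U$. By \eqref{key},
\begin{equation}\label{defect}
Z'=BZ+\Big(Q(\partial_tu-Bu+iLw,\,u)+Q\big(i(Lu-w),\,u+w\big)\Big)U .
\end{equation}

\emph{Step 2: from \eqref{ode} to \eqref{eq}.} Let $U$ solve \eqref{ode}, and put $u=Ua$ and $w=Ub$. Since $U-\Id$ takes values in $H^1$, the pair $(u,w)$ is as in Step 1, and $U$ is its propagator. Hence $u\in C^1(J;Y^0)$ and $\partial_tu=Bu-iUL_0b$. Recalling that $L_0a=b$, we obtain
\begin{equation}\label{errors}
\partial_tu-Bu+iLw=iZb,\qquad Lu-w=Za .
\end{equation}
So \eqref{defect} is a linear homogeneous equation for $Z$:
\[
Z'=BZ+\big(Q(iZb,u)+Q(iZa,u+w)\big)U .
\]
By Lemma \ref{rules}(i), $\|Z'\|_{\cL(Y^1,L^2)}\le C\|Z\|_{\cL(Y^1,L^2)}$ on compact subintervals of $J$. Gr\"onwall's lemma gives $Z=0$.

Now \eqref{errors} yields $Lu=w$, which completes \eqref{intertwine}. By \eqref{elliptic}, $u\in C(J;u_0+H^2)\subset C(J;E)$. Finally, \eqref{errors} and \eqref{square} give
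\[
\partial_tu=(B-iL^2)u=-iA_uu .
\]

\emph{Step 3: from \eqref{eq} to \eqref{ode}.} Let $u\in C(J;E)$ solve \eqref{eq} with $u(0)=u_0$. Since $A_uu\in C(J;L^2)$, we have $u-u_0\in C^1(J;L^2)$, and hence $u-u_0\in C(J;H^2)$. Put $w=Lu\in C(J;H^1)$, and let $U$ be the propagator of $(u,w)$.

By \eqref{square}, $\partial_tu=Bu-iLw$. So \eqref{defect} reduces to $Z'=BZ$, and again $Z=0$. The function $\tilde a=U^{-1}u$ therefore satisfies $L_0\tilde a=U^{-1}w\in C(J;H^1)$. It lies in $C(J;Y^2)\cap C^1(J;Y^0)$ by \eqref{elliptic}, and
\[
\tilde a'=U^{-1}(\partial_tu-Bu)=-iU^{-1}Lw=-iL_0^2\tilde a .
\]
By Lemma \ref{linear}(i), $\tilde a=a$. Thus $u=Ua$ and $w=Ub$, which means that $U$ solves \eqref{ode}.
\end{proof}

\subsection{Conservation laws}

The lower bound in the next proof uses the same two facts as \cite{Chen}: the positivity of $|D|$ and a cubic identity for the Hilbert transform.

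\begin{lemma}\label{bounds}
Let $u\in C(J;E)$ solve \eqref{eq} with $u(0)=u_0$, and put
\[
\rho=|u|^2-1,\qquad w=L_uu=Du+u\Pi\rho .
\]
Then $\|w\|$ and $\|L_uw\|$ are constant in time. The norms $\|u\|_{X^2}$, $\|\rho\|$ and $\|w\|_{H^1}$ are bounded on $J$ in terms of these two constants.
\end{lemma}

\begin{proof}
By \eqref{intertwine},
\[
w=Ue^{-itL_0^2}w_0,\qquad L_uw=Ue^{-itL_0^2}L_0w_0 .
\]
Both norms are conserved because $Ue^{-itL_0^2}$ is unitary.

Fix a time and write $2\Pi\rho=\rho+ih$. Here $h$ is the Hilbert transform of $\rho$, so it is real and $h'=|D|\rho$. We have $2\operatorname{Im}(\bar uw)=-\rho'+|u|^2h$. Multiplying by $h$ and integrating,
\[
\langle\rho,|D|\rho\rangle+\|uh\|^2=2\operatorname{Im}\langle w,uh\rangle,\qquad\text{whence}\qquad\|uh\|\le2\|w\| .
\]
The functions $(\Pi\rho)^2$ and $(\Pi\rho)^3$ belong to $L^1_+$, so their integrals vanish. Taking real parts gives $\int h^2=\int\rho^2$ and $3\int\rho h^2=\int\rho^3$. Since $|u|^2=1+\rho$,
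\[
2\|\rho\|^2+\|u\rho\|^2=\int(3\rho^2+\rho^3)=3\|uh\|^2\le12\|w\|^2 .
\]
In particular $\|u\Pi\rho\|^2=\frac14(\|u\rho\|^2+\|uh\|^2)\le4\|w\|^2$, and so
\[
\|\rho\|\le\sqrt6\,\|w\|,\qquad\|u'\|\le3\|w\| .
\]
Next, the inequality
\[
\|u\|_{L^\infty}^2\le1+\|\rho\|^{1/2}\|\rho'\|^{1/2}\le1+C\|w\|\,\|u\|_{L^\infty}^{1/2}
\]
bounds $\|u\|_{L^\infty}$, and with it $\|\rho\|_{H^1}$. Then $\|w'\|\le\|L_uw\|+\|u\|_{L^\infty}^2\|w\|$ is bounded. Finally, $Du=w-u\Pi\rho$ is bounded in $H^1$.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be the maximal solution of \eqref{ode}, and let $u=Ua$ and $w=Ub$. By Proposition \ref{equiv}, $u$ solves \eqref{eq}, and any other solution with the same datum is a restriction of $u$.

By Lemma \ref{bounds}, $\|u\|_{X^2}$, $\||u|^2-1\|$ and $\|w\|_{H^1}$ are uniformly bounded. Hence so is $\|\partial_tu\|$, and $\|u(t)\|_{Y^1}\le C(1+|t|)$. Thus $B(u,w)$ is bounded in $\cL(Y^1)$ on bounded time intervals, and so is $U$, by Gr\"onwall's lemma. The solution is therefore global.

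It remains to prove continuity. Let $u_0^n\to u_0$ in $E$, and identify all the corresponding spaces $Y^1$ with $\C\times H^1$. By Lemmas \ref{rules}(i) and \ref{linear}(ii), the right-hand sides of \eqref{ode} converge uniformly on bounded subsets of $[-T,T]\times\cL(\C\times H^1)$. As long as $\|U_n-U\|\le1$, we thus have, in operator norm,
\[
\|U_n'-U'\|\le\varepsilon_n+C\|U_n-U\|,\qquad\varepsilon_n\to0 .
\]
By Gr\"onwall's lemma, $U_n\to U$ uniformly on $[-T,T]$. Consequently
\[
v_n:=u_n-u_0^n\to u-u_0,\qquad w_n\to w\qquad\text{in }C([-T,T];H^1).
\]
By Lemma \ref{rules}(i), $Du_n=w_n-P(u_n,u_n)u_n$ tends to $Du$ in the same space. So $u_n\to u$ in $C([-T,T];X^2)$. Also
\[
|u_n|^2-1=(|u_0^n|^2-1)+2\operatorname{Re}(\overline{u_0^n}\,v_n)+|v_n|^2
\]
tends to $|u|^2-1$ in $C([-T,T];L^2)$. Hence $\sup_{|t|\le T}d_E(u_n(t),u(t))\to0$.
\end{proof}

\section{Explicit formula for chiral solutions}\label{chiral}

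We first recall some notation and standard facts; see \cite{Ger,KLV}. Fix $z$ with $\operatorname{Im}z>0$. For $F\in L^\infty_++L^2_+$, let $F(z)$ be the Poisson integral of $F$ at $z$. Then
\[
q_zF=\frac{F-F(z)}{x-z}\in L^2_+ .
\]
The Toeplitz operator with symbol $\beta\in L^\infty$ is $T_\beta f=\Pi(\beta f)$. On $\Dom G=\{f\in L^2_+:\hat f\in H^1(0,\infty)\}$, set $\widehat{Gf}=i\hat f'$ on $(0,\infty)$ and $I_+(f)=\hat f(0^+)$. The operator $-iG$ generates the contraction semigroup of left shifts of $\hat f$. Its resolvent satisfies
\begin{equation}\label{resolvent}
(G-z)^{-1}\phi=q_z\phi,\qquad I_+\big((G-z)^{-1}\phi\big)=2i\pi\,\phi(z),\qquad\phi\in L^2_+ .
\end{equation}
If $M$ is bounded and self-adjoint on $L^2_+$, then $-i(G+M)$ also generates a contraction semigroup, so $G+M-z$ is invertible.

With $W=e^{it\partial_x^2}$, we have $xW=W(x+2tD)$ on tempered distributions. As in \cite{Chen}, $G+2tL_{u_0}$ stands for $W^{-1}GW+2tK_0$, with domain $W^{-1}\Dom G$. For $u_0\in E_+$ we have $Wu_0\in u_0+H^1_+\subset L^\infty_+$, where $H^1_+=H^1\cap L^2_+$, because $(e^{-it\xi^2}-1)/\xi$ is bounded.

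In the next lemma we replace multiplication by $x$ with frequency shifts. Sun \cite{Sun} uses this device for the focusing equation.

\begin{lemma}\label{transport}
Let $u_0\in E_+$, and put $V(t)=U(t)e^{-itL_0^2}$. Then $u(t)\in E_+$, and the unitary operator $V(t)$ commutes with $\Pi$. For $\psi\in C_c^\infty(\R)$ and $c\in\C$,
\begin{equation}\label{two}
xV(t)\psi=V(t)(x+2tL_0)\psi,\qquad
\int(u(t)-c)\,\overline{V(t)\psi}=\int(u_0-c)\,\bar\psi .
\end{equation}
\end{lemma}

\begin{proof}
The self-adjoint operator $L_0-D$ has range in $L^2_+$, so $L_0$ commutes with $\Pi$. Since $w_0\in H^1_+$, both $b$ and $a-u_0$ take values in $H^1_+$. It follows that the right-hand side of \eqref{ode} maps $\Id+\cL(Y^1,H^1_+)$ into $\cL(Y^1,H^1_+)$. Hence $U$ stays in this closed affine subspace, and $u(t)\in E_+$. The skew-adjoint operator $B$ has range in $L^2_+$, so $B$, $U$ and $V$ commute with $\Pi$ on $L^2$.

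By \eqref{elliptic}, \eqref{square} and \eqref{intertwine}, for $\psi\in H^2$ we have
\[
V\psi\in C(\R;H^2)\cap C^1(\R;L^2),\qquad\partial_tV\psi=-iA_uV\psi,\qquad L_uV\psi=VL_0\psi .
\]
Note that $A_u$ is symmetric on $H^2$. Now let $\psi\in C_c^\infty$, and put $m_\eta=(e^{i\eta x}-1)/(i\eta)$ for $0<\eta<1$. Then
\[
i[A_u,m_\eta]=e^{i\eta x}\big(2D+\eta+2u\,\pi_\eta(D)\,\bar u\big),\qquad
\pi_\eta(\xi)=\frac{(\xi+\eta)_+-\xi_+}{\eta}\in[0,1].
\]
As $\eta\to0$, these operators stay bounded from $H^1$ to $L^2$ and converge strongly to $2L_u$. By dominated convergence,
\[
V(t)^*m_\eta V(t)\psi=m_\eta\psi+\int_0^tV^*\,i[A_u,m_\eta]\,V\psi\,ds\longrightarrow(x+2tL_0)\psi\quad\text{in }L^2 .
\]
Since $m_\eta\to x$ pointwise, this proves the first identity in \eqref{two}. In particular $V(t)\psi\in L^1$.

Let $v=u-c$. By chirality $\Pi D\bar u=0$, so $\partial_tv=-iA_uv$. Take $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then
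\[
\frac{d}{dt}\langle\chi_Rv,V\psi\rangle=i\big\langle A_u(\chi_Rv)-\chi_RA_uv,\,V\psi\big\rangle .
\]
As $R\to\infty$, we have $\|\chi_R'\|_{H^1}\to0$. Hence $A_u(\chi_Rv)$ and $\chi_RA_uv$ both tend to $A_uv$ in $L^2$, with bounds uniform in time. Integrating in time and passing to the limit gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Fix $t$ and $z$. Put $c=u(t,z)$ and $f=V(t)^*q_z(u(t))\in L^2_+$. For $\psi\in C_c^\infty$, Lemma \ref{transport} gives
\[
\langle f,(x+2tL_0-\bar z)\psi\rangle=\big\langle q_z(u(t)),(x-\bar z)V(t)\psi\big\rangle=\int(u_0-c)\,\bar\psi .
\]
Thus $(x+2tL_0-z)f=u_0-c$ in the sense of tempered distributions. On $L^2_+$ we have $L_0=D+K_0$. Apply $W$, and write $g=Wf$ and $M=2tWK_0W^{-1}$. Since $W1=1$, we obtain
\[
(x-z)g=F-c,\qquad F:=Wu_0-Mg .
\]
The function $g-q_zF=(F(z)-c)/(x-z)$ belongs to $L^2_+$, whereas $1/(x-z)$ does not. Hence $c=F(z)$ and $g=q_zF$. By \eqref{resolvent}, these two relations read
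\[
u(t,z)=(Wu_0)(z)-(Mg)(z),\qquad g+(G-z)^{-1}Mg=q_z(Wu_0).
\]
The operator $\Id+M(G-z)^{-1}=(G+M-z)(G-z)^{-1}$ is invertible on $L^2_+$. Applying $M$ to the second relation, we find
\[
Mg=\big(\Id+M(G-z)^{-1}\big)^{-1}Mq_z(Wu_0),
\]
which gives the second formula of the theorem. By \eqref{resolvent} again,
\[
(Mg)(z)=\frac1{2i\pi}I_+\big[(G+M-z)^{-1}Mq_z(Wu_0)\big].
\]
This gives the first formula, since $G+M=W(G+2tL_{u_0})W^{-1}$ and $I_+W=I_+$.
\end{proof}

\end{document}
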